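\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\textbf{Non-BPS Attractors beyond the Hessian:\\
Dipoles, Quadrupoles and a Gap above the BPS Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Hessian of the black hole potential to the bosonic mass matrix in
all multipoles, at any critical point of any ungauged $d=4$ supergravity. The
near-horizon spectrum is free of tachyons exactly when three quadratic forms on
the scalars are non-negative: the Hessian, a dipole form and a quadrupole form.
At the non-BPS points of $\N=8$ supergravity their kernels are the
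$\mathbf{42}$, $\mathbf{27}$ and $\mathbf{1}$ of $USp(8)$. In every special
K\"ahler geometry, a tachyon-free non-BPS point obeys $V_{BH}\geqslant4|Z|^2$.
This bound is sharp, and the $\N=8$ attractor saturates it. If
$V_{BH}<\frac{96}{37}|Z|^2$, the double-extremal black hole has an exponentially
growing mode. Many minima of $V_{BH}$ fail the new test, among them all
non-degenerate non-BPS minima of two-modulus cubic models with non-zero
discriminant, and all large-volume non-BPS minima of the quintic.
\end{abstract}

\tableofcontents

\section{Introduction}

The scalars at the horizon of a static extremal black hole sit at a critical
point of the black hole potential $V_{BH}$ \cite{FKS,FGK}. Such a point is
usually called stable when the Hessian of $V_{BH}$ is positive, since a
spherical change of the asymptotic moduli then dies away towards the horizon
\cite{GIJT}. BPS points of $\N=2$ supergravity always pass this test. Non-BPS
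points have to be examined one by one.

Ferrara and Marrani \cite{FM} did so for $\N=8$ supergravity. They found that the
non-BPS Hessian has rank $28$, according to
\begin{equation}
\mathbf{70}\longrightarrow\mathbf{42}\oplus\mathbf{27}\oplus\mathbf{1}
\label{branch}
\end{equation}
under $USp(8)$, with the $\mathbf{42}$ massless. By truncation to the magic
$\N=2$ theories they recovered the splitting into $n_V+1$ massive and $n_V-1$
massless modes, found in \cite{TT} for cubic prepotentials ($d$-geometries).

Later work has gone in two directions. The first keeps spherical symmetry. The
massless modes are exact moduli in symmetric models \cite{FM2}, and can be lifted
at quartic order in other $d$-geometries \cite{NTT}. Recently Zhang and Zhou
\cite{ZZ} analyzed the remaining, ``unaligned'', critical points of
$d$-geometries. They showed that non-degenerate minima fill open cones of charges
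in every two-modulus model with a non-degenerate cubic form. The second direction
includes all multipoles but treats special backgrounds: the BPS throat
\cite{MS}, and the non-BPS branches of $\N=8$ and $\N=4$ supergravity
\cite{CGLZ,LZ}.

Here we treat all multipoles at an arbitrary critical point, with no assumption
on the scalar manifold. Our results are the following.

\textit{i}) Three explicit quadratic forms $H_0,H_1,H_2$ on the scalars decide
whether the throat has a tachyon, $H_0$ being the Hessian. When all three are
non-negative we call the critical point \emph{stable}. The black hole with
constant scalars then has no growing mode at any temperature. Otherwise a generic
static external field drives the fields away from the critical point at the
extremal horizon (Theorem \ref{T1}).

\textit{ii}) In any special K\"ahler geometry, a stable critical point is either
BPS, with $V_{BH}=|Z|^2$, or obeys
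\begin{equation}
V_{BH}\geqslant4|Z|^2 .
\label{gap}
\end{equation}
The relation $V_{BH}=4|Z|^2$ of $\N=8$ and of symmetric $d$-geometries
\cite{FK,BFGM} is thus the edge of a universal gap. For
$|Z|^2<V_{BH}<\frac{96}{37}|Z|^2$ the double-extremal black hole is dynamically
unstable, whatever its Hessian (Theorem \ref{T2}).

\textit{iii}) In two-modulus $d$-geometries with non-zero discriminant, stability
\emph{forces} the splitting ``$n_V+1$ / $n_V-1$''. None of the non-degenerate
minima of \cite{ZZ} in these models is stable (Theorem \ref{T3}).

\textit{iv}) On the quintic, the $\zeta(3)$ correction makes every large-volume
non-BPS critical point unstable in the quadrupole, although its Hessian is
positive definite (Theorem \ref{T4}).

Several ingredients have precedents. Bo\v{s}kovi\'c \textit{et al.} \cite{BBCIW}
derived the master equations for one axion and one photon on a
Reissner--Nordstr\"om black hole, and found that their mixing causes
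non-spherical instabilities; see also \cite{JRR}. Near-horizon exponents of static
multipoles were used as a test of extremal horizons in \cite{HKS,HKRS}. The link
between the Breitenlohner--Freedman (BF) bound of the throat and instability of
the full black hole is due to \cite{DR,HI}. To our knowledge the general
criterion, the gap and the consequences \textit{iii}), \textit{iv}) are new.

The paper is organized as follows. Sect. \ref{S2} introduces the couplings which
enter the problem. Sect. \ref{S3} derives the master equations and the stability
criterion. Sect. \ref{S4} applies them to $\N=8$ supergravity, and Sect. \ref{S5}
to an arbitrary $\N=2$ theory. Sect. \ref{S6} goes through specific models, and
Sect. \ref{S7} discusses the scope of the results.

\section{Critical Points and Scalar--Vector Couplings}\label{S2}

Consider two-derivative gravity coupled to Abelian vectors and to neutral scalars
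$\phi^a$, with positive metric $h_{ab}$ and no scalar potential. Collect the
field strengths and their duals in a symplectic vector $\F$. The vector couplings
are encoded in a positive symmetric matrix $\M(\phi)$ with $\M J\M=J$, where $J$
is the symplectic form, $J^2=-1$. The field equations are
\begin{align}
&d\F=0,\qquad *\F=J\M\F, \label{eq1}\\
&R_{\mu\nu}=2h_{ab}\partial_\mu\phi^a\partial_\nu\phi^b
+\F_{\mu\rho}\cdot\M\F_\nu{}^{\rho}, \label{eq2}\\
&h_{ab}D^\mu\partial_\mu\phi^b=\tfrac18\,\F_{\mu\nu}\cdot\partial_a\M\,\F^{\mu\nu}.
\label{eq3}
\end{align}
For charges $\Gamma\neq0$ one has $V_{BH}=\Gamma\cdot\M\Gamma$. Let $\phi_*$ be a
critical point, and choose a symplectic frame with $\M(\phi_*)=1$. Write
$\Gamma=Q\gamma$ with $|\gamma|=1$, so that $V_{BH}(\phi_*)=Q^2$. For each
$M\geqslant Q$ there is a black hole with $\phi=\phi_*$,
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
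f=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad
\F_0=Q\Big(\gamma\,\omega-J\gamma\,\frac{\epsilon}{r^2}\Big),
\label{RN}
\end{equation}
where $\epsilon=dt\wedge dr$ and $\omega$ is the area form of the unit sphere. At
$M=Q$ this is the double-extremal solution. Its throat is the $AdS_2\times S^2$
of radius $Q$ associated with the critical point.

For a tangent vector $\xi$ at $\phi_*$, the matrix $A_\xi=\frac12D_\xi\M$ is
symmetric and anticommutes with $J$. We define
\begin{equation}
T\xi=A_\xi\gamma,\qquad \alpha(\xi)=J\gamma\cdot T\xi,\qquad
B(\xi)=\gamma\cdot\big(\tfrac12D_\xi D_\xi\M-2A_\xi^2\big)\gamma .
\label{TaB}
\end{equation}
Criticality means $\gamma\cdot T\xi=0$. The map $T$ measures the mixing of the
scalars with the vectors, and $\alpha$ is its axionic part. Differentiating
$\M J\M=J$ twice shows that the matrix in $B$ also anticommutes with $J$.

With $L=\ell(\ell+1)$, the forms which govern the problem are
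\begin{equation}
\begin{aligned}
H_0(\xi)&=2|T\xi|^2+B(\xi)=\frac{D_\xi D_\xi V_{BH}}{2V_{BH}},\\
H_1(\xi)&=2|\xi|^2-2|T\xi|^2+B(\xi)+\tfrac83\,\alpha(\xi)^2,\\
H_\ell(\xi)&=L|\xi|^2-2|T\xi|^2+B(\xi),\qquad \ell\geqslant2 .
\end{aligned}
\label{H}
\end{equation}
The mixing term enters the Hessian with a plus sign and all the other forms with
a minus sign. Strong mixing therefore deepens a minimum of $V_{BH}$ while it
destabilizes the higher multipoles. We use the same symbol for a quadratic form
and for its symmetric matrix.

\section{Beyond the Hessian}\label{S3}

\subsection{Master Equations}

Let $\Box$ be the wave operator of the $(t,r)$ plane. For a one-form $p$ on this
plane put $\widetilde p_A=\epsilon_A{}^Bp_B$, so that
$d\,\widetilde{dw}=-\Box w\,\epsilon$. Let $\star$ be the Hodge star of the unit
sphere. Then $*\omega=\epsilon/r^2$, $*\epsilon=-r^2\omega$, and
$*(p\wedge v)=\widetilde p\wedge\star v$ for a one-form $v$ on the sphere. For a
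spherical harmonic $Y$ with $\ell\geqslant1$ put $X=\star dY$, so that
$dX=-LY\omega$. The matter perturbations are
\begin{equation}
\delta\phi=\xi\,Y,\qquad \delta\F=d(a\,Y+w\,X),
\end{equation}
where the one-form $a$ and the function $w$ on the $(t,r)$ plane are symplectic
vectors.

One sector can be removed at once. If $(g,F)$ solves the Einstein--Maxwell
equations, then $\F=\gamma F-J\gamma*F$ and $\phi=\phi_*$ solve
(\ref{eq1}) and (\ref{eq2}), while the source in (\ref{eq3}) is proportional to
$\alpha\,F\wedge F$. This source vanishes at linear order in the polar sector,
which consists of the polar metric perturbations, $\gamma\cdot w$ and
$J\gamma\cdot a$. Conversely, $\xi$ drops out of the linearized Eq. (\ref{eq2})
and could enter the polar part of (\ref{eq1}) only through
$\gamma\cdot T\xi=0$. So the polar sector decouples and is that of
Einstein--Maxwell theory. It has no growing modes \cite{Moncrief,KI}, and its
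propagating modes in the throat have positive squared masses \cite{MS}.

We may thus set $\gamma\cdot w=0$ and keep only the axial metric perturbation. In
Regge--Wheeler gauge it is the shift $d\theta^p\to d\theta^p+X^p\,k$ of the sphere
coframe, with $k$ a one-form on the $(t,r)$ plane. Write $dk=\kappa\,\epsilon$
and $da=e\,\epsilon$. The shift takes $\omega$ to $\omega-k\wedge dY$. Making
this replacement in $\F_0$ gives a two-form $\hat\F_0$ with
$*\hat\F_0=J\hat\F_0$ in the perturbed metric. The remainder
\begin{equation}
\mathfrak f=\F-\hat\F_0
=eY\epsilon-(a-Q\gamma k)\wedge dY+dw\wedge X-LwY\omega
\end{equation}
obeys, by (\ref{eq1}),
\begin{equation}
*\mathfrak f-J\mathfrak f=2JA_\xi\F_0\,Y,\qquad
A_\xi\F_0=Q\Big(T\xi\,\omega+JT\xi\,\frac{\epsilon}{r^2}\Big).
\end{equation}
The independent components of this relation are
\begin{equation}
a=Q\gamma k-J\,\widetilde{dw},\qquad r^2e=J(Lw-2Q\,T\xi).
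\label{dual}
\end{equation}
The first gives $e=Q\kappa\gamma+J\Box w$, and therefore
\begin{equation}
r^2\Box w=Lw-2Q\,T\xi+Qr^2\kappa\,J\gamma .
\label{weq}
\end{equation}

Next, contract the source of (\ref{eq3}) with a tangent vector $\eta$ and
linearize. The second derivative of $\M$ contributes $Q^2B(\eta,\xi)/r^4$. The
variation of $\F$ contributes
\begin{equation}
\tfrac12A_\eta\F_{0\,\mu\nu}\cdot\mathfrak f^{\mu\nu}
=-Q\Big(\frac{L\,T\eta\cdot w}{r^4}+\frac{JT\eta\cdot e}{r^2}\Big)Y
=\frac{2Q^2\,T\eta\cdot T\xi-2QL\,T\eta\cdot w}{r^4}\,Y,
\end{equation}
where we used (\ref{dual}). Hence $u=r\xi$ satisfies
\begin{equation}
\Box u=\Big(\frac{L}{r^2}+\frac{f'}{r}+\frac{Q^2}{r^4}H_0\Big)u
-\frac{2QL}{r^3}\,T^{\top}w .
\label{ueq}
\end{equation}
For $\ell=0$, at fixed charges, the same computation holds with $L=0$ and without
$w$.

Finally, put $w_0=J\gamma\cdot w$. In the shifted frame the mixed components of
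the Ricci tensor are
$\frac12\big[r^{-2}\widetilde{d(r^4\kappa)}+(L-2)k\big]_AX_p$. By (\ref{dual}),
those of $\F\cdot\F$ are $2Qr^{-2}(\widetilde{dw_0})_AX_p$. Eq. (\ref{eq2})
becomes
\begin{equation}
\widetilde{d\Pi}+(L-2)\,r^2k=0,\qquad \Pi=r^4\kappa-4Qw_0 .
\label{Pi}
\end{equation}
For $\ell=1$ this says that $\Pi$ is constant. The constant is the angular
momentum, which we keep at zero. For $\ell\geqslant2$, Eq. (\ref{Pi}) determines
$k$ and implies the remaining axial equation $\nabla^A(r^2k_A)=0$. Its curl is
\begin{equation}
\nabla^A\big(r^{-2}\nabla_A\Pi\big)=(L-2)\,\frac{\Pi+4Qw_0}{r^4}.
\label{Pieq}
\end{equation}

Now define
\begin{equation}
y=-\sqrt L\,w,\qquad y_0=J\gamma\cdot y,\qquad
\psi=-\frac{1}{2r}\sqrt{\frac{L}{L-2}}\;\Pi,\qquad x=\frac Qr .
\end{equation}
Eqs. (\ref{weq}), (\ref{ueq}) and (\ref{Pieq}) form a symmetric system
$r^2\Box\Psi=\U_\ell\Psi$ for the gauge-invariant fields $\Psi=(u,y,\psi)$, with
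\begin{equation}
\begin{aligned}
\Psi\cdot\U_\ell\Psi={}&(L+rf')|u|^2+x^2H_0(u)+4x\sqrt L\;y\cdot Tu
+L|y|^2+4x^2y_0^2\\
&+4x\sqrt{L-2}\;y_0\psi+(L-2+2f-rf')\,\psi^2 .
\end{aligned}
\label{U}
\end{equation}
Here $y$ is orthogonal to $\gamma$. The field $\psi$ is absent for $\ell=1$, and
only $u$ is present for $\ell=0$. Every solution $\Psi$ gives back a solution of
the linearized field equations through (\ref{dual}) and (\ref{Pi}).

\subsection{Critical Spectra}

For $\ell\geqslant2$, completing squares in (\ref{U}) gives
\begin{equation}
\begin{aligned}
\Psi\cdot\U_\ell\Psi={}&x^2H_\ell(u)+\big[L(1-x^2)+rf'\big]|u|^2
+\big|\sqrt L\,y+2x\,Tu\big|^2\\
&+\big(2xy_0+\sqrt{L-2}\,\psi\big)^2+(2f-rf')\,\psi^2 .
\end{aligned}
\label{sq2}
\end{equation}
For $\ell=1$ the form is positive definite in $y$. Its minimum over $y$ is
\begin{equation}
\begin{aligned}
\min_y\Psi\cdot\U_1\Psi
&=(2+rf')|u|^2+x^2\big(H_0(u)-4|Tu|^2\big)+\frac{8x^4\alpha(u)^2}{1+2x^2}\\
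&=x^2\big[\sigma H_1(u)+(1-\sigma)H_2(u)\big]+\big[2(1-\sigma)+rf'\big]|u|^2,
\qquad \sigma=\frac{3x^2}{1+2x^2}.
\end{aligned}
\label{sq1}
\end{equation}

In the extremal throat $x=\sigma=1$ and $f=f'=0$. The matrix $\U_\ell$ becomes a
constant $\U_\ell^*$, whose eigenvalues are the squared masses
$m^2=\Delta(\Delta-1)$ in units of the $AdS_2$ radius. By (\ref{sq2}) and
(\ref{sq1}), $\U^*_\ell$ is congruent to the direct sum of $H_\ell$ and a
positive definite form. Thus \emph{the numbers of negative and of zero
eigenvalues of $\U_\ell^*$ equal those of $H_\ell$}. Since $H_\ell\geqslant H_2$
for $\ell\geqslant2$, only three multipoles need to be tested.

\subsection{The Full Black Hole}

In the tortoise coordinate $r_*$ the master equations read
$-\partial_t^2\Psi=(-\partial_{r_*}^2+f\,\U_\ell/r^2)\Psi$. The potential is
symmetric and bounded, and it vanishes at both ends. An exponentially growing
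mode which is regular on the future horizon and outgoing at infinity decays at
both ends. It is therefore a bound state, and one exists exactly when
\begin{equation}
E[\Psi]=\int dr\,\Big(f|\Psi'|^2+\frac{\Psi\cdot\U_\ell\Psi}{r^2}\Big)
\end{equation}
is negative for some $\Psi$ of compact support in the exterior.

\medskip
\textbf{1. Absence of growing modes.} Suppose $H_0,H_1,H_2\geqslant0$. Outside
the horizon $x\leqslant1$, $\sigma\leqslant1$ and $f'>0$. So $\U_0$ and $\U_1$
are non-negative, and so is every term of (\ref{sq2}) except possibly the last.
That term combines with the kinetic one:
\begin{equation}
\int dr\,\Big(f\psi'^2+\frac{2f-rf'}{r^2}\,\psi^2\Big)
=\int dr\,\frac{f}{r^2}\big((r\psi)'\big)^2 .
\label{Sdef}
\end{equation}
Hence $E\geqslant0$ for all $\ell$ and all $M\geqslant Q$.

\medskip
\textbf{2. Attraction and repulsion.} Let $M=Q$ and $\rho=r-Q$, and let $\Psi$
have $D$ components. The static equation $r^2(f\Psi')'=\U_\ell\Psi$ has regular
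singular points at $\rho=0$ and at infinity. At infinity $\U_\ell\to L$, so each
solution behaves as $r^{\ell+1}(\Psi_\infty+o(1))$, and it is $O(r^{-\ell})$ if
$\Psi_\infty=0$. The vector $\Psi_\infty$ is the applied external field. For
$\ell=0$ it is a shift of the asymptotic moduli.

At the horizon the exponents are $-\frac12\pm\sqrt{\frac14+m^2}$. Both have
negative real part when $m^2<0$, while for $m^2\geqslant0$ exactly one gives a
bounded solution. If $H_\ell$ has $\nu$ negative eigenvalues, the solutions
bounded at the horizon thus form a space of dimension $D-\nu$. For $\nu>0$ they
cannot match a generic $\Psi_\infty$, and the response to a generic external
field diverges at the horizon.

If instead $H_0,H_1,H_2\geqslant0$, the bounded solutions form a space of
dimension $D$. One with $\Psi_\infty=0$ has $E=0$, because the boundary terms
$f\Psi\cdot\Psi'$ and $f\psi^2/r$ vanish at both ends. By the positivity just
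shown, $u=0$ and $y'=0$. Decay then gives $y=0$, and (\ref{sq2}) gives $\psi=0$.
So every $\Psi_\infty$ is matched by exactly one bounded solution.

\medskip
\textbf{3. Growing modes.} Let $\Psi_*$ be a unit eigenvector of $\U_\ell^*$ with
$m^2<-\frac14$, and pick $\varepsilon>0$ with $\varepsilon^2<-\frac14-m^2$. Put
$\chi=\rho^{-1/2}\sin(\varepsilon\log(\rho_0/\rho))$ on
$\rho_0e^{-\pi/\varepsilon}\leqslant\rho\leqslant\rho_0$, and $\chi=0$ elsewhere.
Since $\int\rho^2\chi'^2=(\frac14+\varepsilon^2)\int\chi^2$, at $M=Q$ we have
\begin{equation}
E[\chi\Psi_*]=Q^{-2}\Big(\tfrac14+\varepsilon^2+m^2+O(\rho_0/Q)\Big)
\int\chi^2\,d\rho ,
\end{equation}
which is negative for small $\rho_0$. The support stays away from $r=Q$, so $E$
remains negative for $M$ close to $Q$.

\medskip
We have proved the following.

\begin{theorem}\label{T1}
At a critical point of $V_{BH}$ these conditions are equivalent:
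\begin{itemize}
\item[(a)] the forms $H_0$, $H_1$, $H_2$ of Eq. (\ref{H}) are non-negative;
\item[(b)] no bosonic mode on $AdS_2\times S^2$ has $m^2<0$;
\item[(c)] for every $\ell$ and every applied field $\Psi_\infty$, the static
master equations on the double-extremal black hole have a solution bounded at the
horizon.
\end{itemize}
If they hold, the black holes (\ref{RN}) have no exponentially growing bosonic
mode, for any $M\geqslant Q$. If some $m^2<-\frac14$, they have such a mode for
$M=Q$ and for all $M$ sufficiently close to $Q$.
\end{theorem}

Condition (c) is the linearized attractor property of \cite{GIJT}, with spherical
symmetry no longer imposed. From now on ``stable'' refers to (a)--(c). As for the
Hessian of \cite{FM}, zero modes are allowed.

\section{$\N=8$ Critical Points}\label{S4}

For $E_{7(7)}/SU(8)$ one has $\M=\exp(2A_\xi)$ along geodesics through $\phi_*$.
Hence $B=0$ and $H_0=2|T\xi|^2$.

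\medskip
\textbf{1. $\frac18$-BPS.} The Hessian $H_0$ equals $0$ on $40$ scalars and $2$
on the other $30$, as in the $\N=2$ reduction \cite{ADF}. The $\mathbf{70}$ has
no singlet of $SU(6)\times SU(2)$, so $\alpha=0$.

\medskip
\textbf{2. non-BPS.} On the three terms of (\ref{branch}), $H_0$ equals $0$, $2$
and $6$ \cite{LZ}. The map $T$ commutes with $USp(8)$, and the singlets of the
$\mathbf{56}$ are $\gamma$ and $J\gamma$. So $T$ maps the scalar singlet to the
line of $J\gamma$, and $\alpha$ vanishes on the $\mathbf{42}$ and the
$\mathbf{27}$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c||c|c|c||c|}
\hline
$USp(8)$ & $|T\xi|^2$ & $\alpha(\xi)^2$ & $H_0$ & $H_1$ & $H_2$ &
multiplicity in Subsect. \ref{S61}\\ \hline\hline
$\mathbf{42}$ & $0$ & $0$ & $0$ & $2$ & $6$ & $n_V-1$\\ \hline
$\mathbf{27}$ & $1$ & $0$ & $2$ & $0$ & $4$ & $n_V$\\ \hline
$\mathbf{1}$ & $3$ & $3$ & $6$ & $4$ & $0$ & $1$\\ \hline
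\end{tabular}
\end{center}
\caption{The three forms on unit vectors at the $\N=8$ non-BPS critical point.}
\label{tab}
\end{table}

The outcome is Table \ref{tab}; the BPS point involves only its first two rows.
Both classes are stable, and the branching (\ref{branch}) reads
\begin{equation}
\mathbf{70}=\ker H_0\oplus\ker H_1\oplus\ker H_2 .
\end{equation}
Every scalar of the non-BPS attractor is thus marginal in exactly one multipole.
This explains why small deformations of its couplings can spoil stability.

As a check, for $\ell\geqslant2$ the matrix $\U_\ell^*$ in the singlet sector is
\begin{equation}
\begin{pmatrix}L+6&2\sqrt{3L}&0\\2\sqrt{3L}&L+4&2\sqrt{L-2}\\
0&2\sqrt{L-2}&L-2\end{pmatrix},
\end{equation}
with weights $\Delta=\ell-1,\ell+1,\ell+3$. The $\mathbf{27}$ sector gives
$\Delta=\ell,\ell+1,\ell+2$, and the $\mathbf{42}$ gives $\Delta=\ell+1$. These
are the known integer weights of \cite{LZ}.

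\section{$\N=2$ Critical Points in Any Special K\"ahler Geometry}\label{S5}

\subsection{The Three Forms}

Hypermultiplet scalars have $T=B=0$ and can be ignored. For the vector multiplets
we use a unitary frame. Then $(Z,Z_i)$, with $Z_i=D_iZ$, are orthonormal
coordinates on the space of charges, $V_{BH}=|Z|^2+|Z_i|^2$, and $J$ acts on them
as $(i,-i)$, up to an irrelevant sign. We recall the identities \cite{CDF}
\begin{equation}
\begin{gathered}
D_iZ_j=iC_{ijk}\bar Z_k,\qquad \bar D_{\bar\jmath}Z_i=\delta_{ij}Z,\qquad
\bar D_{\bar\jmath}Z=0,\qquad \bar D_{\bar l}C_{ijk}=0,\qquad D_{[l}C_{i]jk}=0,\\
R_{i\bar\jmath k\bar l}=-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}
+C_{ikm}\bar C_{jlm}.
\end{gathered}
\end{equation}
Differentiating $V_{BH}$ once and twice along a geodesic, one finds
\begin{equation}
Q\,T\xi=\big(\xi^iZ_i,\ \bar\xi^iZ+iC_{ijk}\xi^j\bar Z_k\big),\qquad
Q^2B(\xi)=\re\big(iD_lC_{ijk}\,\xi^l\xi^i\bar Z_j\bar Z_k\big).
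\label{TB}
\end{equation}
The attractor equations are $2\bar ZZ_i+iC_{ijk}\bar Z_j\bar Z_k=0$. At a BPS
point $|T\xi|=|\xi|$ and $\alpha=B=0$, which is the second row of Table
\ref{tab}. BPS points are therefore stable.

At a non-BPS point put
\begin{equation}
\zeta=\frac{|Z|^2}{V_{BH}}\in[0,1).
\end{equation}
Choose the frame and the K\"ahler gauge so that $Z=Q\sqrt\zeta$ and
$Z_i=Q\sqrt{1-\zeta}\,\delta_{i1}$, and call $v$ the first frame vector. The
attractor equations become
\begin{equation}
iC_{11i}=-2\sqrt{\frac{\zeta}{1-\zeta}}\;\delta_{i1}.
\label{C111}
\end{equation}
In the coordinates $(Z,Z_1)$, all others being zero, Eq. (\ref{TB}) gives
\begin{equation}
Tv=\big(\sqrt{1-\zeta},\,-\sqrt\zeta\big),\qquad
T(iv)=i\big(\sqrt{1-\zeta},\,-3\sqrt\zeta\big),\qquad
J\gamma=i\big(\sqrt\zeta,\,-\sqrt{1-\zeta}\big).
\end{equation}
The vectors $Tv$ and $T(iv)$ are orthogonal, and
\begin{equation}
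|Tv|^2=1,\quad\alpha(v)=0,\qquad
|T(iv)|^2=1+8\zeta,\quad\alpha(iv)^2=16\zeta(1-\zeta).
\label{line}
\end{equation}
Set $\beta=(1-\zeta)\,iD_1C_{111}$. On the complex line of $v$ we obtain
\begin{equation}
H_\ell(\xi^1v)=p_\ell\,(\re\xi^1)^2+q_\ell\,(\im\xi^1)^2+\re\big(\beta\,(\xi^1)^2\big),
\label{pq}
\end{equation}
with
\begin{equation}
(p_0,q_0)=(2,\,2+16\zeta),\qquad
(p_1,q_1)=\big(0,\,\tfrac{16}{3}\zeta(5-8\zeta)\big),\qquad
(p_2,q_2)=(4,\,4-16\zeta).
\label{pqval}
\end{equation}

For $\xi$ orthogonal to $v$ and $iv$, Eq. (\ref{C111}) shows that $T\xi$ has no
$(Z,Z_1)$ components. Hence $\alpha(\xi)=0$, and
\begin{equation}
|T\xi|^2+|T(i\xi)|^2=2\zeta|\xi|^2+2(1-\zeta)\,|C_{1jk}\xi^j|^2 .
\label{trans}
\end{equation}

\subsection{The Gap}

The tensor $D_lC_{ijk}$ is unconstrained at a point, which is why the Hessian
alone gives no bound on $\zeta$ in a general geometry. But $B(i\xi)=-B(\xi)$, and
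$B$ enters all the forms with the same coefficient. It cancels between the dipole
along $v$ and the quadrupole along $iv$:
\begin{equation}
H_1(v)+H_2(iv)=4\,(1-4\zeta).
\label{sum1}
\end{equation}
Stability therefore requires $\zeta\leqslant\frac14$, which is (\ref{gap}).
Equivalently, by (\ref{C111}), $|C_{111}|^2\leqslant\frac43$, or
$R(v,\bar v,v,\bar v)\leqslant-\frac23$. For transverse $\xi$, Eq. (\ref{trans})
gives in the same way
\begin{equation}
H_1(\xi)+H_1(i\xi)=4(1-\zeta)\big(|\xi|^2-|C_{1jk}\xi^j|^2\big)
=-4(1-\zeta)\,R(v,\bar v,\xi,\bar\xi).
\label{sum2}
\end{equation}
By (\ref{C111}), $R(v,\bar v,\cdot\,,\cdot)$ has no terms mixing $v$ with the
transverse directions. At a stable point it is thus non-positive on the whole
tangent space.

To see that the bound is sharp, note that the form (\ref{pq}) is non-negative
exactly when $p_\ell+q_\ell\geqslant0$ and
\begin{equation}
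(p_\ell+\re\beta)(q_\ell-\re\beta)\geqslant(\im\beta)^2 .
\label{disc}
\end{equation}
This says that $\beta$ lies in the closed disc with diameter $[-p_\ell,q_\ell]$.
For $n_V=1$ these three discs are the complete criterion. They all contain
$\beta=0$ when $0\leqslant\zeta\leqslant\frac14$. For $0<\zeta<\frac14$, a small
positive $\beta$ makes all three forms positive definite. Any values of $C_{111}$
and $D_1C_{111}$ at a point can be obtained by choosing the cubic and quartic
Taylor coefficients of the prepotential, which do not affect the metric there. So
every $\zeta\in[0,\frac14]$ occurs at a stable point.

\subsection{Dynamical Instability}

The same cancellation works for the BF bound. We minimize
$\Psi\cdot(\U_\ell^*+\frac14)\Psi$ over $y$ and $\psi$ at fixed $u$.

For $\ell=1$ and $u=v$, Eq. (\ref{line}) gives $y_0=0$, and the minimum is
\begin{equation}
\tfrac94+H_0(v)-\tfrac{32}{9}=\tfrac{25}{36}+\re\beta .
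\label{BF1}
\end{equation}
For $\ell=2$, eliminating $\psi$ leaves the coefficient
$\frac{41}{4}-\frac{64}{17}=\frac{441}{68}$ for $y_0^2$. The other components of
$y$ have coefficient $\frac{25}{4}$. With $u=iv$ the minimum is
\begin{equation}
\tfrac{25}{4}+H_0(u)-\tfrac{96}{25}\big(|Tu|^2-\alpha(u)^2\big)
-\tfrac{544}{147}\,\alpha(u)^2
\;\leqslant\;\tfrac{25}{4}-\re\beta-\tfrac{250}{147}\,(1+8\zeta),
\label{BF2}
\end{equation}
because $\frac{96}{25}>\frac{544}{147}$. The sum of the two minima is at most
$\frac{125}{18}-\frac{250}{147}(1+8\zeta)$. This is negative for
$\zeta>\frac{37}{96}$, and then the dipole or the quadrupole has
$m^2<-\frac14$. Using Theorem \ref{T1}, we arrive at our main result.

\begin{theorem}\label{T2}
Consider a non-BPS critical point of ungauged $\N=2$, $d=4$ supergravity, with
any special K\"ahler geometry of positive metric and any number of vector
multiplets.
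\begin{itemize}
\item[(i)] If it is stable, then $V_{BH}\geqslant4|Z|^2$. Moreover, along the unit
vector $v$ dual to $D_iZ$, the holomorphic sectional curvature is at most
$-\frac23$ and all bisectional curvatures are non-positive.
\item[(ii)] Every value of $|Z|^2/V_{BH}$ in $[0,\frac14]$ is attained by a stable
critical point of some one-modulus model.
\item[(iii)] If $V_{BH}<\frac{96}{37}|Z|^2$, the double-extremal black hole and
the near-extremal black holes (\ref{RN}) have an exponentially growing mode with
$\ell=1$ or $\ell=2$.
\end{itemize}
\end{theorem}

For double-extremal black holes $M^2=V_{BH}$. Part (i) thus says that no stable
one has its mass in the interval $|Z|<M<2|Z|$.

\section{Models}\label{S6}

\subsection{$d$-Geometries: the Aligned Branch}\label{S61}

Let the prepotential be a real cubic $N(z)$, and let $\lambda=\im z$. Up to a
constant phase, $e^{-K}=8N(\lambda)$ and
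$C_{ijk}=e^K\partial_i\partial_j\partial_kN$. At any point with positive metric
one can choose linear coordinates in which $\lambda=(1,0,\dots,0)$ and
\begin{equation}
N=\lambda_1^3-\lambda_1|\lambda_\perp|^2+N_\perp(\lambda_\perp),\qquad
g=\mathrm{diag}\big(\tfrac34,\tfrac12,\dots,\tfrac12\big).
\label{normal}
\end{equation}
In the corresponding orthonormal frame $(e_1,e_a)$,
\begin{equation}
C_{111}=\tfrac{2}{\sqrt3},\qquad C_{11a}=0,\qquad
C_{1ab}=-\tfrac1{\sqrt3}\,\delta_{ab}.
\label{Cd}
\end{equation}
In coordinates, homogeneity gives $\Gamma^m_{1j}=i\delta^m_j$ and
$\partial_1K=\frac{3i}{2}$. Hence $D_1C_{ijk}=0$, and by symmetry $D_lC_{ijk}$
vanishes whenever an index points along $e_1$.

The critical points of \cite{TT} belong to the \emph{aligned} branch,
$v\propto e_1$. There $\zeta=\frac14$ and $B=0$. By (\ref{TB}) and (\ref{Cd}),
each transverse complex direction contains one real direction with
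$|T\xi|^2=1$ and one with $T\xi=0$. Together with (\ref{line}) this reproduces
Table \ref{tab}, with the multiplicities in its last column. For every cubic
form, the aligned points are thus stable at the linear level, and the associated
black holes (\ref{RN}) have no growing modes. Their $n_V+1$ massive scalars split
into $n_V$ marginal dipoles and one marginal quadrupole.

\subsection{$d$-Geometries with $n_V=2$}\label{S62}

The critical points of these models and their Hessian were determined in
\cite{ZZ}. We rederive what we need. Take $N_\perp=b\lambda_2^3$ in
(\ref{normal}). Then $\Gamma^1_{22}=\frac{2i}{3}$ and
$\Gamma^2_{22}=\frac{3ib}{2}$, so the coordinate component $D_2C_{222}$ is
$\frac i8(4-27b^2)$. In the orthonormal frame,
\begin{equation}
C_{222}=c=\frac{3b}{\sqrt2},\qquad |D_2C_{222}|=|2-3c^2| .
\end{equation}
The discriminant of $N$ vanishes exactly when $c^2=\frac23$. That case is the
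symmetric $st^2$ model, and we exclude it.

The attractor equations require $C_{ijk}v^jv^k\propto\bar v^i$. The direction
$e_2$ does not solve them. For $v\propto e_1+\tau e_2$ they read
\begin{equation}
\sqrt3\,c\,\tau^2+\tau|\tau|^2=4\re\tau .
\end{equation}
A non-real solution would need $|\tau|^2=-2\sqrt3\,c\re\tau$, and then
$c^2=\frac23$. So, besides the aligned solution $\tau=0$, there are only the two
real roots of $\tau^2+\sqrt3\,c\,\tau-4=0$. Put $s=\tau^2$. Then
\begin{equation}
c^2=\frac{(s-4)^2}{3s},\qquad s\neq2,8 .
\end{equation}

Let $v=(1,\tau)/\sqrt{1+s}$ and $v_\perp=(-\tau,1)/\sqrt{1+s}$. One finds
\begin{equation}
C(v,v,v)=\frac{2-s}{\sqrt{3(1+s)}},\qquad
C(v,v_\perp,v_\perp)=\sqrt{\frac{3}{1+s}},\qquad
\zeta=\frac{(s-2)^2}{(s+4)^2}.
\end{equation}
To reach the frame (\ref{C111}), multiply $v$ and $v_\perp$ by a common phase and
adjust the K\"ahler gauge. The phase is arbitrary, and it labels a circle of
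critical charges. It leaves the components of $T$ unchanged and rotates those of
$D_lC_{ijk}$. In this frame (\ref{TB}) gives
\begin{equation}
|Tv_\perp|^2=1,\qquad |T(iv_\perp)|^2=\frac{(s-8)^2}{(s+4)^2},\qquad
B(\xi)=\re\big(\hat\beta\,(n\cdot\xi)^2\big),
\end{equation}
where $n=(\tau,1)/\sqrt{1+s}$, the phase of $\hat\beta$ is arbitrary, and
\begin{equation}
|\hat\beta|=(1-\zeta)\,\frac{s}{1+s}\,|2-3c^2|
=\frac{12\,|(s-2)(s-8)|}{(s+4)^2}.
\end{equation}
Therefore
\begin{equation}
H_\ell(\xi)=p_\ell|\re\xi|^2+q_\ell(\im\xi^1)^2+q_\ell'(\im\xi^2)^2+B(\xi),
\end{equation}
with $p_\ell,q_\ell$ as in (\ref{pqval}), and
\begin{equation}
q_0'=\frac{2(s-8)^2}{(s+4)^2},\qquad q_1'=\frac{48(s-2)}{(s+4)^2},\qquad
q_2'=6-q_0' .
\end{equation}

When $q_\ell,q_\ell'>0$, we can minimize at fixed $n\cdot\xi$. Then
$H_\ell\geqslant0$ reduces to the disc condition (\ref{disc}) for $\hat\beta$,
with $q_\ell$ replaced by $\hat q_\ell$, where
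\begin{equation}
\frac1{\hat q_\ell}=\frac{1}{1+s}\Big(\frac{s}{q_\ell}+\frac1{q_\ell'}\Big).
\end{equation}
Write $\eta_\ell=|\hat\beta|/\hat q_\ell$, $P_0=3s^2-8s+16$ and
$P_1=16+24s-s^2$. Substitution gives
\begin{equation}
\eta_0=\frac{2(s-2)(s^2-8s+48)}{|s-8|\,P_0}\quad(s>2),\qquad
\eta_1=\frac{(8-s)(s^2+24s-16)}{2(s-2)\,P_1}\quad(2<s<8).
\label{eta}
\end{equation}
There are five cases.

\textit{i}) $s<2$. Here $H_1(v_\perp)+H_1(iv_\perp)=q_1'<0$, so the point is
unstable.

\textit{ii}) $s>8$. Here $\zeta>\frac14$, so the point is unstable by Theorem
\ref{T2}.

\textit{iii}) $2<s<4$. The dipole condition is
$\re\hat\beta\geqslant\eta_1|\hat\beta|$. It fails, because
\begin{equation}
1-\eta_1=\frac{(s-4)(64s-s^2-16)}{2(s-2)P_1}<0 .
\end{equation}

\textit{iv}) $4<s<8$. The Hessian condition is
$|\hat\beta|^2+(2-\hat q_0)\re\hat\beta\leqslant2\hat q_0$. In this range
\begin{equation}
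\eta_0-1=\frac{(s-4)(5s^2-32s+80)}{(8-s)P_0}>0,
\end{equation}
so $\hat q_0<|\hat\beta|<2$. Inserting the dipole condition into the Hessian one
then gives $|\hat\beta|(\eta_0-\eta_1)+2\eta_0\eta_1\leqslant2$. However,
(\ref{eta}) yields the identity
\begin{equation}
|\hat\beta|(\eta_0-\eta_1)+2\eta_0\eta_1-2
=\frac{2s^2(s-4)\,(448+240c^2-153c^4)}{(s+4)P_0P_1}.
\end{equation}
The right side is positive, since $c^2<\frac23$ here. The point is unstable.

\textit{v}) $s=4$, that is $c=0$. Here $|\hat\beta|=\hat q_0=\hat q_1=\frac32$ and
$\hat q_2=\frac{33}{10}$. The only stable value is $\hat\beta=\frac32$. At this
value $H_0$ has exactly one zero mode.

\begin{theorem}\label{T3}
In a two-modulus $d$-geometry with non-zero discriminant, the stable non-BPS
critical points are the aligned ones and, at points where $c=0$, the unaligned
ones with $\hat\beta=\frac32$. All of them have $n_V+1=3$ massive scalars and
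$n_V-1=1$ massless scalar. In particular, no non-BPS critical point with positive
definite Hessian is stable.
\end{theorem}

\subsection{$\mathbb P^4_{(1,1,1,6,9)}[18]$}

Some of these minima are also dynamically unstable. Take $s>8$ and
$\hat\beta=|\hat\beta|$. The Hessian is positive definite if $\eta_0<1$, and
\begin{equation}
1-\eta_0=\frac{(s+4)(s^2-16s+16)}{(s-8)P_0}.
\end{equation}
This is positive for $s>8+4\sqrt3$, and such a root exists whenever
$c^2>\frac83$. It has $\zeta>0.46>\frac{37}{96}$, so Theorem \ref{T2}(iii)
applies. For example, $c^2=3$ and $s=16$ give $V_{BH}=\frac{100}{49}|Z|^2$ and
$\eta_0=\frac{77}{82}$.

This happens inside the K\"ahler cone of a Calabi--Yau threefold. For the degree
$18$ hypersurface in $\mathbb P^4_{(1,1,1,6,9)}$ the cone is
$\lambda_H,\lambda_L>0$, and \cite{CFKM}
\begin{equation}
N\propto9\lambda_H^3+9\lambda_H^2\lambda_L+3\lambda_H\lambda_L^2
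\propto\mu_1^3-\mu_2^3,\qquad \mu_1=3\lambda_H+\lambda_L,\quad\mu_2=\lambda_L .
\end{equation}
Along the transverse direction $(\mu_2^2,\mu_1^2)$, with parameter $\varepsilon$,
the cubic is multiplied by
$1-3\mu_1\mu_2\,\varepsilon^2-(\mu_1^3+\mu_2^3)\,\varepsilon^3$. Comparison with
(\ref{normal}) gives
\begin{equation}
c^2=\frac{(\mu_1^3+\mu_2^3)^2}{6\,\mu_1^3\mu_2^3}.
\end{equation}
This exceeds $\frac83$ when $(\mu_2/\mu_1)^3<7-4\sqrt3$, and in particular on the
whole subcone $\lambda_L\leqslant2\lambda_H$.

Each point of this subcone is therefore a non-degenerate local minimum of
$V_{BH}$, for suitable real charges, whose double-extremal black hole has an
exponentially growing mode. All the inequalities are strict. They persist on an
open cone of charges, which contains integer charges, and under the corrections
to the prepotential at sufficiently large volume.

\subsection{The Quintic}

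Consider type IIA string theory on a Calabi--Yau threefold with $h^{1,1}=1$,
triple intersection number $\mathsf d$ and Euler number $\chi$. Up to worldsheet
instantons, which are exponentially small in $\lambda$ together with their
derivatives, one has \cite{CDGP}
\begin{equation}
e^{-K}=\tfrac43\,\mathsf d\,\lambda^3(1+\delta),\qquad
\delta=-\frac{3\,\chi\,\zeta(3)}{2\,\mathsf d\,(2\pi\lambda)^3},
\end{equation}
where $\zeta(3)$ is the Riemann zeta value. The metric and the Yukawa coupling in
a unit frame are
\begin{equation}
g=\frac{3(1-2\delta)}{4\lambda^2(1+\delta)^2},\qquad
|C|^2=\frac{e^{2K}\mathsf d^2}{g^3}=\frac43\,\frac{(1+\delta)^4}{(1-2\delta)^3}.
\end{equation}
Moreover $|DC|=|C|\,|\partial_\lambda\log|C|^2|/(2\sqrt g)=20|\delta|+O(\delta^2)$.
By (\ref{C111}), every non-BPS critical point at this value of the modulus has
\begin{equation}
\frac{V_{BH}}{|Z|^2}=1+\frac{4}{|C|^2}=4-30\delta+O(\delta^2),\qquad
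|\beta|=15|\delta|+O(\delta^2).
\end{equation}
For $\chi<0$ we have $\delta>0$, and the point lies inside the gap. More
precisely, whatever the phase of $\beta$,
\begin{equation}
H_2(iv)=4-16\zeta-\re\beta\leqslant-15\delta+O(\delta^2)<0 .
\end{equation}
The eigenvalues of $H_0$ are $2+O(\delta)$ and $6+O(\delta)$.

\begin{theorem}\label{T4}
Let $h^{1,1}=1$ and $\chi<0$, as for the quintic. In the two-derivative theory
with the full tree-level prepotential, every non-BPS critical point at
sufficiently large volume is a non-degenerate minimum of $V_{BH}$ and has a
quadrupole mode with $m^2<0$. None of these points is stable.
\end{theorem}

Here $m^2=O(\delta)$ lies above the BF bound. The conclusion is thus that the
horizon repels the scalar in the presence of a generic static quadrupole field.
We do not claim a growing mode in this case.

\section{Conclusion}\label{S7}

The Hessian of $V_{BH}$ is the first of three forms which together decide whether
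a critical point attracts. The $\N=8$ non-BPS point, whose Hessian was found in
\cite{FM}, is marginal for all three. In $\N=2$ theories the dipole and the
quadrupole pull the coupling $D_lC_{ijk}$ in opposite directions, and they are
compatible only for $V_{BH}\geqslant4|Z|^2$. Minima of $V_{BH}$ inside the gap
exist in standard Calabi--Yau compactifications, so the Hessian test alone is not
sufficient there.

Our analysis is classical, linear and restricted to two derivatives. It does not
decide the nonlinear fate of zero modes, which in the monopole sector was studied
in \cite{FM2,NTT}. The throat spectrum depends only on the critical point, but
the statements on growing modes were proved for black holes with constant
scalars. For $\frac{96}{37}|Z|^2\leqslant V_{BH}<4|Z|^2$ we have shown that the
horizon is repulsive; the constant $\frac{96}{37}$ is not claimed to be optimal
for growing modes.

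Two questions are left open. One is whether stability forces the splitting
``$n_V+1$ / $n_V-1$'' at $Z\neq0$ in $d$-geometries with more than two moduli.
The other is the end point of the dipole and quadrupole instabilities, which
cannot be found within the spherical ansatz.

\end{document}
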